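\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title{Log-concavity of the First Eigenfunction beyond Horo-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first Dirichlet eigenfunction of a small domain whose principal curvatures are at least $\lambda>0$ is $\lambda$-log-concave, in any Riemannian manifold of bounded geometry. In $\HH^n$ we show that log-concavity persists below the horo-convex bound $\lambda=1$ for domains of every size. In $\HH^2$ we find the sharp condition: it suffices that the boundary curvature be at least the hyperbolic tangent of the inradius.
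\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Omega$ is a bounded connected domain with smooth boundary in a Riemannian manifold $(M^n,g)$, $n\ge2$. Its Dirichlet eigenvalues are $\mu_1<\mu_2\le\cdots$, and $v>0$ is its first eigenfunction:
\begin{equation}\label{eq-v}
\Delta v+\mu_1v=0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega.
\end{equation}
Let $\kappa_1\le\dots\le\kappa_{n-1}$ be the principal curvatures of $\partial\Omega$. We call $\Omega$ \textbf{$\lambda$-convex} if $\kappa_1\ge\lambda$, and strictly $\lambda$-convex if $\kappa_1>\lambda$. The $1$-convex domains of $\HH^n$ are the \textbf{horo-convex} ones. We ask how much convexity is needed for $\log v$ to be concave.

Convexity is enough in $\mathbb R^n$, by Brascamp--Lieb \cite{BL}, and in $\mathbb S^n$, by Lee--Wang \cite{LW}. There are also results on certain positively curved surfaces \cite{KNTW} and, for sufficiently convex domains, in $\mathbb{CP}^n$ \cite{Xia,Cho}. In $\HH^n$ convexity is not enough \cite{Shih,BCNSWW}. Moreover, any negative sectional curvature produces convex domains with arbitrarily small fundamental gap \cite{KN}. To deal with negative curvature, Wei and Xiao \cite{WX} introduced the following notion.

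\begin{definition}
A positive function $f$ is \textbf{$\lambda$-log-concave} if $-\nabla^2\log f\ge\lambda|\nabla\log f|\,g$, and \textbf{super log-concave} if this holds with $\lambda=1$. It is \textbf{strictly log-concave} if $-\nabla^2\log f>0$.
\end{definition}

They proved that $v$ is super log-concave when $\Omega\subset\HH^n$ is horo-convex and $\diam\Omega\le c_0(n)$. Strict log-concavity on horo-convex domains of any diameter was then proved by Dai, Ennis, Nguyen and Wei \cite{DENW} for $n=2$, and by Zhang and Zhou \cite{ZZ} for all $n$. All three papers assume $\kappa_1\ge1$. We show that this is not the borderline.

Our first result extends the theorem of \cite{WX} to every $\lambda>0$ and to variable curvature of either sign.

\begin{theorem}\label{thm1}
Let $M^n$ be complete, with $|\sec|\le1$, $|\nabla R|\le1$ and injectivity radius at least $1$. Let $0<\lambda\le1$, and let $\Omega\subset M$ be $\lambda$-convex. Assume that either
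\begin{itemize}
\item[(i)] $\diam\Omega\le c_0\lambda$, where $c_0>0$ depends only on $n$, or
\item[(ii)] $M=\HH^n$ and $\lambda\sqrt{\mu_1}\ge40n$.
\end{itemize}
Then
\begin{equation}\label{eq-main}
-\nabla^2\log v\ \ge\ \lambda\sqrt{\mu_1+|\nabla\log v|^2}\ g .
\end{equation}
In particular $v$ is $\lambda$-log-concave.
\end{theorem}

After scaling the metric, this covers every closed manifold and also $\lambda>1$. In $\HH^n$, case (ii) and \eqref{eq-tube} below show that $c_0=1/160$ works in all dimensions.

The next two theorems have no smallness assumption. Let $T_r\subset\HH^n$ be the set of points at distance less than $r$ from a complete geodesic, and let $\mu(T_r)$ be the bottom of its Dirichlet spectrum.

\begin{theorem}\label{thm2}
Let $r>0$, and let $\Omega\subset\HH^2$ be $(\tanh r)$-convex. If the inradius of $\Omega$ is at most $r$, or more generally if $\mu_1\ge\mu(T_r)$, then $v$ is strictly log-concave.
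\end{theorem}

\begin{theorem}\label{thm3}
Let $n\ge3$ and $\Omega\subset\HH^n$.
\begin{itemize}
\item[(a)] If $\kappa_1>0$ and $\kappa_1\kappa_2\ge1$, then $v$ is strictly log-concave.
\item[(b)] For every $\mu_0>(n-1)^2/4$ there is $\varepsilon=\varepsilon(n,\mu_0)>0$ such that $v$ is strictly log-concave whenever $\mu_1\ge\mu_0$ and $\Omega$ is $(1-\varepsilon)$-convex.
\end{itemize}
\end{theorem}

Every bounded domain in $\HH^n$ has $\mu_1>(n-1)^2/4$, so (b) applies at every size. Theorems \ref{thm2} and \ref{thm3} contain the log-concavity theorems of \cite{DENW,ZZ}, and our proofs do not rely on those theorems. The following examples show how far the hypotheses can be weakened.

\begin{proposition}\label{prop-ex}
Let $n\ge2$, $r>0$ and $\lambda<\tanh r$. There is a $\lambda$-convex domain $\Omega\subset T_r\subset\HH^n$, with inradius $r$ and $\mu_1\ge\mu(T_r)$, such that $v$ has a non-convex superlevel set.
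\end{proposition}

Thus both forms of Theorem \ref{thm2} are sharp for every $r$. By \eqref{eq-tube}, the number $40n$ in Theorem \ref{thm1} cannot be replaced by any number below $(n-1)/2$. The constant $\varepsilon$ must tend to $0$ as $\mu_0\to(n-1)^2/4$. It comes from a compactness argument, and we do not determine its best value.

Theorem \ref{thm1} also gives a gap estimate.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm1}, with $D=\diam\Omega$,
\[\mu_2-\mu_1\ge\frac{\pi^2}{D^2}+\frac\lambda2\sqrt{\mu_1}.\]
\end{corollary}

All the proofs use the continuity method, as in \cite{SWYY,WX}. For Theorem \ref{thm1} we replace the barrier $|\nabla\log v|$ of \cite{WX} by the right side of \eqref{eq-main}. Its strict convexity in the gradient absorbs all the curvature terms. Related barriers are used on $\mathbb{CP}^n$ in \cite{Xia,Cho}.

For Theorem \ref{thm2} we show that $-\log v$ never has second order contact with a certain family of convex solutions. This is an index argument in the tradition of Hopf; compare \cite{GM}. The comparison solutions have constant derivative along a Killing field, so they are related to the shifted Killing derivatives of \cite{DENW}.

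For Theorem \ref{thm3} we use an inequality equivalent to the bound $\phi\le1$ for the auxiliary function of Zhang and Zhou. The boundary value of their function is $(\kappa_1\kappa_2)^{-1}$, so part (a) is close to their work. The new step is a strong maximum principle that needs neither an invertible Hessian nor a smooth boundary. Together with the barrier of Theorem \ref{thm1}, it yields (b).

Section \ref{sec-tube} treats tubes and proves Proposition \ref{prop-ex}. Section \ref{sec-def} describes the deformation. Sections \ref{sec-super}, \ref{sec-2} and \ref{sec-n} prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, respectively.

\section{The first eigenfunction for tubes}\label{sec-tube}
Let $t$ be the distance to a geodesic of $\HH^n$, and let $x$ be the arclength coordinate of the nearest point on it. Then
\[g=dt^2+\cosh^2t\,dx^2+\sinh^2t\,g_{\mathbb S^{n-2}}.\]
The principal curvatures of $\partial T_r$ are $\tanh r$ and, if $n\ge3$, $\coth r$. Let $\varphi_r$ be the first eigenfunction of
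\begin{equation}\label{eq-ode}
\varphi''+\big(\tanh t+(n-2)\coth t\big)\varphi'+\mu\varphi=0,\qquad\varphi'(0)=\varphi(r)=0,
\end{equation}
with $\varphi_r(0)=1$. It is positive and decreasing on $[0,r)$. Since $\varphi_r(t)$ is a positive solution of $\Delta\varphi+\mu\varphi=0$, every subdomain of $T_r$ has first eigenvalue at least $\mu$. The test function $\varphi_r(t)\sin(\pi x/L)$ shows that a piece of $T_r$ of length $L$ has first eigenvalue at most $\mu+\pi^2/L^2$. So the first eigenvalue of \eqref{eq-ode} is $\mu(T_r)$, and it is strictly decreasing in $r$.

The field $\tanh t\,\nabla t$ has divergence $n-1$. Hence $(n-1)\int f^2\le2\tanh r\int|f||\nabla f|$ for $f\in C_c^\infty(T_r)$, and
\begin{equation}\label{eq-tube}
\tanh r\,\sqrt{\mu(T_r)}\ge\frac{n-1}2.
\end{equation}

The next lemma is a case of Kasue's comparison theorem \cite{Kas}. It reduces Theorem \ref{thm2} to its eigenvalue form.

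\begin{lemma}\label{lem-inr}
If $\Omega\subset\HH^2$ is $(\tanh r)$-convex and has inradius at most $r$, then $\mu_1\ge\mu(T_r)$.
\end{lemma}
\begin{proof}
Let $d\le r$ be the distance to $\partial\Omega$. Laplacian comparison gives $\Delta d\le-\tanh(r-d)$ weakly. Since $\varphi_r'\le0$, the positive function $\psi=\varphi_r(r-d)\in H^1_0(\Omega)$ satisfies $\Delta\psi+\mu(T_r)\psi\le0$ weakly. Now test against $v$.
\end{proof}

As in \cite{BCNSWW}, our examples are domains with a neck.

\begin{proof}[Proof of Proposition \ref{prop-ex}]
Choose $0<r_1<r_2<r$ with $\tanh r_1>\lambda$. Let $h:\mathbb R\to[r_1,r]$ be smooth and even, with $h=r_1$ on $[-1,1]$ and $h=r$ outside $[-2,2]$. For large $L$, the principal curvatures of $\{t=h(x/L)\}$ are uniformly close to $\tanh h$ and $\coth h$, so they exceed $\lambda$.

Let $o$ be the point $x=t=0$, and intersect $\{t<h(x/L)\}$ with the ball $B_{4L}(o)$. The two boundaries meet transversally. Replacing their defining functions $F_i$ by $e^{CF_i}-1$, we may assume that $\nabla^2F_i>\lambda|\nabla F_i|g$ near the edge. This inequality passes to a regularized maximum of $F_1$ and $F_2$, which is convex and nondecreasing in each argument. Rounding the edge in this way gives a smooth $\lambda$-convex domain $\Omega\subset T_r$, invariant under the point reflection at $o$.

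For large $L$, $\Omega$ contains $T_r\cap\{2L<x<3L\}$. So its inradius is $r$, and
\[\mu(T_r)\le\mu_1\le\mu(T_r)+\pi^2/L^2\le\mu(T_{r_2})-\eta^2\]
for some $\eta>0$ independent of $L$. The function $\psi=\varphi_{r_2}(t)\cosh(\eta x)$ then satisfies $\Delta\psi+\mu_1\psi\le0$. The maximum principle for $v/\psi$ on $\{|x|<L,\ t<r_1\}$ gives
\[v(o)\le\frac{\max v}{\varphi_{r_2}(r_1)\cosh(\eta L)}<\max v\]
for large $L$. But $o$ is the midpoint of a maximum point of $v$ and its reflection.
\end{proof}

\section{Deformation}\label{sec-def}
We shrink $\Omega$ by dilation in a chart. In both lemmas below the origin lies in $\Omega$, $g_{ij}(0)=\delta_{ij}$, and $\partial\Omega$ has positive Euclidean principal curvatures. Thus $\Omega$ is convex in the chart, and the domains
\[\Omega_s=s\Omega,\qquad0<s\le1,\]
are nested. In particular $\mu_1(\Omega_s)\ge\mu_1(\Omega)$, and $\mu_1(\Omega_s)\to\infty$ as $s\to0$.

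\begin{lemma}\label{lem-klein}
Let $\Omega\subset\HH^n$ have $\kappa_1>0$, and use the Klein model. Then $\kappa_i(\partial\Omega_s)\ge\kappa_i(\partial\Omega)/s$ at corresponding points, for every $i$.
\end{lemma}
\begin{proof}
Let $X$ be a Euclidean unit tangent vector of $\partial\Omega$ at $x$. Let $F$ be a defining function whose Euclidean gradient $\nu$ at $x$ has length one. Geodesics are straight lines, so $\nabla^2F(X,X)=D^2F(X,X)$. Also
\[|dF|_g^2=(1-|x|^2)\big(1-(x\cdot\nu)^2\big),\qquad g(X,X)=\frac{1-|x\wedge X|^2}{(1-|x|^2)^2}.\]
So the hyperbolic and Euclidean normal curvatures in the direction $X$ satisfy
\[k=k^E\left(\frac{1-|x|^2}{1-(x\cdot\nu)^2}\right)^{1/2}\frac{1-|x|^2}{1-|x\wedge X|^2}.\]
Dilation by $s$ divides $k^E$ by $s$. Neither quotient decreases, because $|x\cdot\nu|\le|x|$ and $|x\wedge X|\le|x|$. The min-max principle finishes the proof.
\end{proof}

\begin{lemma}\label{lem-normal}
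In case (i) of Theorem \ref{thm1}, use normal coordinates. If $c_0(n)$ is small enough, then every $\Omega_s$ is strictly $\frac\lambda2$-convex and $\frac\lambda2\sqrt{\mu_1(\Omega_s)}\ge40n$.
\end{lemma}
\begin{proof}
The standard Jacobi field estimates give $g_{ij}=\delta_{ij}+O(|x|^2)$ and $\Gamma_{ij}^k=O(|x|)$, with constants depending only on $n$. Hence the normal curvatures of any hypersurface satisfy
\[k=\big(1+O(|x|^2)\big)\big(k^E+O(|x|)\big).\]
On $\overline\Omega$ we have $|x|\le c_0\lambda$. For small $c_0$ we get $k^E\ge3\lambda/4$ on $\partial\Omega$, hence on $\partial\Omega_s$, and then $k>\lambda/2$ on $\partial\Omega_s$. Comparison with the Euclidean Rayleigh quotient gives $\mu_1(\Omega_s)\ge c(n)(c_0\lambda)^{-2}$.
\end{proof}

The manifold $(\Omega_s,s^{-2}g)$ is isometric to $(\Omega,g_s)$, where $g_s=g_{ij}(sx)\,dx^idx^j$. This family is smooth for $s\in[0,1]$, and $g_0$ is Euclidean. Since the first eigenvalue is simple, Schauder estimates show that the normalized first eigenfunction of $g_s$ depends continuously on $s\in[0,1]$ in every $C^k(\overline\Omega)$.

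\section{Super log-concavity of the first eigenfunction}\label{sec-super}
\subsection{Set up}
We write
\[\mu=\mu_1,\qquad u=-\log v,\qquad p=\nabla u,\qquad w=|p|,\qquad H=\nabla^2u,\qquad\mathcal L=\Delta-2\nabla_p,\]
and we identify symmetric forms with endomorphisms. Equation \eqref{eq-v} becomes
\begin{equation}\label{eq-u}
\Delta u=\mu+w^2,
\end{equation}
with $u\to\infty$ at $\partial\Omega$. Let $R_e=R(\cdot,e)e$. The Ricci identity gives
\begin{equation}\label{eq-cod}
(\nabla_eH)(e,X)=(\nabla_XH)(e,e)+\la R_ep,X\ra.
\end{equation}
Hence $\nabla^2(w^2)(e,e)=2|He|^2+2(\nabla_pH)(e,e)+2\la R_ep,p\ra$. Differentiating \eqref{eq-u} and commuting $\Delta$ with $\nabla^2$, we obtain
\begin{equation}\label{eq-LH}
\begin{aligned}
(\mathcal LH)(e,e)={}&2|He|^2+2\Ric(e,He)-2\la R_e,H-p\otimes p\ra\\
&+2(\nabla_e\Ric)(e,p)-(\nabla_p\Ric)(e,e).
\end{aligned}
\end{equation}
For a constant $c>0$ put $W=\sqrt{c+w^2}$. Bochner's formula gives
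\begin{equation}\label{eq-LW}
\nabla W=\frac{Hp}W,\qquad\mathcal LW=\frac{N+\Ric(p,p)}W,\qquad N:=|H|^2-\frac{|Hp|^2}{W^2}.
\end{equation}

\subsection{Strict inequalities near the boundary}
Part (b) of the next lemma is needed only in Section \ref{sec-n}.

\begin{lemma}\label{lem-bdry}
Consider a family of metrics on $\overline\Omega$, smooth in a parameter that ranges over a compact interval. Let $\lambda,c\ge0$ depend continuously on the parameter. The following hold in a neighborhood of $\partial\Omega$ that is independent of the parameter.
\begin{itemize}
\item[(a)] If $\kappa_1>\lambda$ throughout the family, then $H>\lambda\sqrt{c+w^2}\,g$.
\item[(b)] If $n\ge3$, $\kappa_1>0$ and $\kappa_1\kappa_2>1$ throughout the family, then $H(a,a)+H(b,b)>2|p\wedge a\wedge b|$ whenever $|a|^2+|b|^2=1$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $vH=-\nabla^2v+dv\otimes dv/v$ and $vp=-\nabla v$. On $\partial\Omega$, Hopf's lemma gives $\nabla v\ne0$, and $-\nabla^2v=|\nabla v|\,\II$ on tangent vectors.

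Suppose that (a) fails for unit vectors $e_j$ at points tending to $\partial\Omega$. After multiplying by $v$ we see that $dv(e_j)^2\le Cv\to0$. So a subsequence converges to a unit vector $e$ tangent to $\partial\Omega$. Dropping the nonnegative term $dv(e_j)^2/v$ and passing to the limit gives $\II(e,e)\le\lambda$, a contradiction.

If (b) fails, the same argument gives tangent vectors $a,b$, not both zero, with $\II(a,a)+\II(b,b)\le2|a\wedge b|$. This is impossible, since $\II>0$ and $\II(a,a)\II(b,b)\ge\kappa_1\kappa_2|a\wedge b|^2$.
\end{proof}

\subsection{Strict inequality in the interior}
\begin{lemma}\label{lem-int}
Assume that $|\sec|\le1$ and $|\nabla R|\le1$. Let $0<\lambda\le1$, $c\ge\mu$ and $A_0\ge0$ be constants with $\lambda\sqrt c\ge40n$, and set
\[A=\lambda W-A_0,\qquad\Lambda=H-Ag.\]
Suppose that $\Lambda\ge0$ near a point $y$, and that $A\ge0$ and $2\Delta u\ge W^2$ at $y$. Then $\Lambda>0$ at $y$.
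\end{lemma}
\begin{proof}
Suppose that $\Lambda e=0$ for a unit vector $e$ at $y$. Then $(\nabla_X\Lambda)(e,e)=0$ for all $X$. As in the tensor maximum principle of \cite{And}, we let the null vector vary. Take $\xi\perp e$, and extend $e$ and $\xi$ by parallel transport along geodesics from $y$. Along the geodesic with velocity $e$, the function $\Lambda(e-t\xi,e-t\xi)$ has a minimum at $t=0$. So does $\Lambda(e,e)$ along the geodesics orthogonal to $e$. Adding the second derivatives gives
\[0\le(\mathcal L\Lambda)(e,e)-4(\nabla_e\Lambda)(e,\xi)+2\Lambda(\xi,\xi).\]
Choose $\xi=\lambda(p-\la p,e\ra e)/W$, so that $|\xi|\le1$. Since $He=Ae$, we have $\xi(A)=H(\xi,\xi)$. By \eqref{eq-cod},
\[(\nabla_e\Lambda)(e,\xi)=\xi(A)+\la R_ep,\xi\ra\ge H(\xi,\xi)-W.\]
Also $\Lambda(\xi,\xi)\le H(\xi,\xi)$. Therefore
\begin{equation}\label{eq-1}
\lambda\,\mathcal LW\le(\mathcal LH)(e,e)-2H(\xi,\xi)+4W.
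\end{equation}

Write $p=w\nu$ with $|\nu|=1$. Let $\tau$ be the trace of $H$ on $\nu^\perp$, and let $Y$ be the component of $H\nu$ in $\nu^\perp$. Since $H\ge0$, we have $\tau\ge0$ and
\[W^2-c-\tau\le H(\nu,\nu)=\mu+w^2-\tau\le W^2.\]
Using $0\le A\le\lambda W$, we find
\begin{equation}\label{eq-2}
H(\xi,\xi)=\lambda^2\,\frac{w^2H(\nu,\nu)-A\la p,e\ra^2}{W^2}\ge\lambda^2\big(H(\nu,\nu)-c-W\big)\ge A^2-\tau-2c-W.
\end{equation}
The blocks of $H-p\otimes p$ are a nonnegative form of trace $\tau$ on $\nu^\perp$, the vector $Y$, and the number $\mu-\tau$. The operator norm of $R_e$ is at most $1$, so
\[|\la R_e,H-p\otimes p\ra|\le2\tau+2|Y|+c.\]
On unit vectors, $\Ric$ and $\nabla\Ric$ are bounded by $n-1$. Thus \eqref{eq-LH} gives
\begin{equation}\label{eq-3}
(\mathcal LH)(e,e)\le2A^2+4\tau+4|Y|+2c+5(n-1)W.
\end{equation}
Insert \eqref{eq-LW}, \eqref{eq-2} and \eqref{eq-3} into \eqref{eq-1}. The terms $2A^2$ cancel, and
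\begin{equation}\label{eq-4}
\frac{\lambda N}W\le6\tau+4|Y|+6c+6nW.
\end{equation}

On the other hand,
\[N\ge|H|^2-|H\nu|^2\ge\frac{\tau^2}{n-1}+|Y|^2\ge\frac{(\tau+|Y|)^2}n,\qquad
N\ge\frac{c|H|^2}{W^2}\ge\frac{c(\Delta u)^2}{nW^2}\ge\frac{cW^2}{4n}.\]
With $Q=\sqrt{nN}>0$, these give $\tau+|Y|\le Q$ and $c\le\sqrt c\,W\le2Q$. So the right side of \eqref{eq-4} is at most $(18+12n/\sqrt c)\,Q<19Q$. The left side is at least $\lambda\sqrt c\,Q/(2n)\ge20Q$. This is a contradiction.
\end{proof}

\subsection{The continuity argument}
\begin{proof}[Proof of Theorem \ref{thm1}]
Call $(s,\lambda')\in(0,1]^2$ admissible if $\Omega_s$ is strictly $\lambda'$-convex and $\lambda'\sqrt{\mu_1(\Omega_s)}\ge40n$. Consider the inequality
\begin{equation}\label{eq-strict}
H>\lambda'\sqrt{\mu+w^2}\,g\quad\text{on }\Omega_s,
\end{equation}
where all quantities refer to $\Omega_s$. Along a path of admissible pairs, the set where \eqref{eq-strict} holds is open by Lemma \ref{lem-bdry}(a). It is closed by Lemma \ref{lem-int} with $c=\mu$ and $A_0=0$.

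For fixed $\lambda'$, \eqref{eq-strict} holds when $s$ is small. Indeed, on $(\Omega,g_s)$ it is the same inequality with $s\lambda'$ in place of $\lambda'$. At $s=0$ it says that $D^2u>0$ on a strictly convex Euclidean domain. This is true, since $D^2u\ge\pi^2(\diam\Omega)^{-2}I$ there by \cite{AC}. By Lemma \ref{lem-bdry}(a) it persists for small $s$.

In case (ii), the pairs $(s,\lambda)$ with $s<1$ are admissible by Lemma \ref{lem-klein}, and we let $s\to1$. In case (i), Lemma \ref{lem-normal} lets us follow first $(s,\lambda/2)$ for $0<s\le1$ and then $(1,\lambda')$ for $\lambda/2\le\lambda'<\lambda$. We then let $\lambda'\to\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the following theorem of Andrews and Ni \cite{AN}. On a strictly convex domain of diameter at most $D$ with $\Ric+\nabla^2F\ge ag$, $a\ge0$, the first nonzero Neumann eigenvalue for the weight $e^{-F}$ is at least $\pi^2/D^2+a/2$.

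In both cases $\lambda\sqrt{\mu_1}\ge40n$, so \eqref{eq-main} gives $\Ric+2H\ge\lambda\sqrt{\mu_1}\,g$. Let $v_2$ be a second eigenfunction and $f=v_2/v$. Then $\int fv^2=0$ and $\int|\nabla f|^2v^2=(\mu_2-\mu_1)\int f^2v^2$. Apply the Poincar\'e inequality above, with $F=2u$, to $f$ on the strictly convex sets $\{u<T\}$, and let $T\to\infty$.
\end{proof}

\section{Log-concavity in the hyperbolic plane}\label{sec-2}
\subsection{Comparison solutions}
Fix $r>0$ and $\mu\ge\mu(T_r)$. By \eqref{eq-tube}, $\mu>1/4$. Orient $\HH^2$, and let $J$ be the rotation by $\pi/2$. Take coordinates $g=dt^2+\cosh^2t\,dx^2$, with $t$ now a signed distance, such that $e=\partial_x/\cosh t$ satisfies $Je=\partial_t$. For $c\in\mathbb R$ put
\[k=\tanh t,\qquad\alpha=\frac c{\cosh t},\]
and let $q=q(c,t)$ be the maximal solution of
\begin{equation}\label{eq-q}
q_t=\mu+\alpha^2+q^2-kq,\qquad q(c,0)=0.
\end{equation}
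The function $U=cx+\int_0^tq$ satisfies, in the frame $(e,Je)$,
\begin{equation}\label{eq-U}
\nabla U=(\alpha,q),\qquad\nabla^2U=\begin{pmatrix}kq&-k\alpha\\-k\alpha&q_t\end{pmatrix}.
\end{equation}
So $U$ solves \eqref{eq-u}. We call it a comparison solution.

\begin{lemma}\label{lem-model}
The function $q(c,\cdot)$ is defined on an interval $(-r_c,r_c)$ with $r_c\le r$. The map $(c,t)\mapsto(\alpha,q)$ is a diffeomorphism from $\{|t|<r_c\}$ onto $\mathbb R^2$. Moreover $\nabla^2U\ge0$.
\end{lemma}
\begin{proof}
The function $q$ is odd in $t$, and $q_t\ge\mu-1/4>0$. The function $-\varphi_r'/\varphi_r$ solves \eqref{eq-q} with $c=0$ and $\mu=\mu(T_r)$, so $q\ge-\varphi_r'/\varphi_r$ for $t\ge0$. Hence $q\to\infty$ at some $r_c\le r$.

Next, $(q_c)_t=(2q-k)q_c+2c/\cosh^2t$ and $q_c(c,0)=0$, so $q_c$ has the sign of $ct$. The Jacobian of the map is therefore
\[\alpha_cq_t-\alpha_tq_c=\frac{q_t}{\cosh t}+k\alpha q_c>0.\]
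The map is also proper. Suppose that $|\alpha|,|q|\le C$ at points $(c_j,t_j)$. Then $|c_j|\le C\cosh r$, and we may assume that $(c_j,t_j)\to(c,t)$. By monotonicity and continuous dependence, $|q(c,t')|\le C$ for $|t'|<\min\{|t|,r_c\}$. This forces $|t|<r_c$. A proper local diffeomorphism from a connected open set to $\mathbb R^2$ is a diffeomorphism.

Finally let $w^2=\alpha^2+q^2$ and
\[\Theta=\tfrac12(w^2)_t=qq_t-k\alpha^2=q(\mu+w^2)-kw^2.\]
At any zero of $\Theta$,
\[\Theta_t=(\mu+w^2-kq)(\mu+w^2)-(1-k^2)w^2=(\mu+w^2)^2-w^2>0.\]
Since $\Theta=0$ at $t=0$, it follows that $\Theta$ has the sign of $t$. Thus $\det\nabla^2U=k\Theta\ge0$, while the trace of $\nabla^2U$ is positive.
\end{proof}

Now let $p,e\in T_y\HH^2$ be arbitrary, with $|e|=1$. Let $(c,t)$ be the preimage of $(\la p,e\ra,\la p,Je\ra)$. Place the coordinates so that $y=(0,t)$ and $e=\partial_x/\cosh t$ at $y$. This determines a comparison solution with gradient $p$ at $y$. Denote its Hessian at $y$ by $\mathcal H(p,e)$. It depends smoothly on $(y,p,e,\mu)$, and
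\begin{equation}\label{eq-Hp}
\mathcal H(p,e)\ge0,\qquad\tr\mathcal H(p,e)=\mu+|p|^2,\qquad\la\mathcal H(p,e)e,e\ra\le|p|\tanh r.
\end{equation}

\subsection{Absence of second order contact}
\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem-inr} we may assume that $\mu_1(\Omega)\ge\mu(T_r)$. Let $\Omega_s$ be as in Lemma \ref{lem-klein}, with corresponding function $u_s$. Form $\mathcal H$ with $\mu=\mu_1(\Omega_s)\ge\mu(T_r)$. For $y\in\Omega_s$ and a unit vector $e$ at $y$, define
\[V_s(y,e)=\big(\nabla^2u_s-\mathcal H(\nabla u_s,e)\big)e.\]
The matrix in parentheses is symmetric and trace-free, so $V_s(y,e)=0$ only if the whole matrix vanishes. Let $I$ be the set of $s\in(0,1]$ for which $V_s$ has a zero.

\emph{Step 1: $I$ is open in $(0,1]$.} Suppose that $V_s(y_0,e_0)=0$. Let $U$ be the associated comparison solution, and let $\hat e=\partial_x/\cosh t$ in its coordinates. After adding a constant to $U$, the analytic function $\zeta=u_s-U$ vanishes to order at least three at $y_0$. It satisfies
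\begin{equation}\label{eq-zeta}
\Delta\zeta=\la\nabla u_s+\nabla U,\nabla\zeta\ra.
\end{equation}
It does not vanish identically. Otherwise $\partial_xu_s=c$ on all of $\Omega_s$ by analyticity, and $u_s$ would stay bounded along an orbit of $\partial_x$ up to $\partial\Omega_s$.

Use normal coordinates $y$ centered at $y_0$. By \eqref{eq-zeta}, the leading term of $\zeta$ is a nonzero homogeneous harmonic polynomial $P$ of degree $d\ge3$. By construction, $\nabla^2U=\mathcal H(\nabla U,\hat e)$ at all points near $y_0$. Hence
\[V_s(y,\hat e(y))=(\nabla^2\zeta)\hat e+O(|\nabla\zeta|)=D(\partial_{e_0}P)(y)+O(|y|^{d-1}).\]
Here $\partial_{e_0}P$ is a nonzero homogeneous harmonic polynomial of degree $d-1$. So this vector field has an isolated zero at $y_0$, of index $2-d\ne0$. It follows that $V_{s'}(y,\hat e(y))$ has a zero near $y_0$ for every $s'$ close to $s$.

\emph{Step 2: $I$ is empty.} For $s<1$, $\Omega_s$ is strictly $(\tanh r)$-convex. By Lemma \ref{lem-bdry}(a) and \eqref{eq-Hp},
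\begin{equation}\label{eq-Ve}
\la V_s(y,e),e\ra>0
\end{equation}
near $\partial\Omega_s$, locally uniformly in $s\in(0,1)$. So $I\cap(0,1)$ is closed in $(0,1)$. For small $s$, Theorem \ref{thm1}(ii) applies to $\Omega_s$ with $\lambda=1$, and \eqref{eq-Ve} holds on all of $\Omega_s$. Therefore $I\cap(0,1)$ is empty. By Step 1, $1\notin I$ as well.

\emph{Step 3: $H>0$.} The winding number of $e\mapsto V_s(y,e)$ is now defined for all $s\in(0,1]$ and $y\in\Omega_s$. It is constant, and it equals $1$ by \eqref{eq-Ve}.

Suppose that, for $s=1$, $H$ has an eigenvalue $\le0$ at some point. Its trace is positive, so its trace-free part $H^\circ$ is nonzero. For $\theta>0$, the matrix $H+\theta H^\circ$ has a negative eigenvalue and the same trace as $\mathcal H(p,e)\ge0$. So their difference is trace-free and nonzero, and
\[\big(H+\theta H^\circ-\mathcal H(p,e)\big)e\ne0\quad\text{for all unit }e.\]
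This also holds for $\theta=0$, by Step 2. Letting $\theta\to\infty$, we see that the winding number equals that of $e\mapsto H^\circ e$, which is $-1$. This contradiction proves the theorem.
\end{proof}

\section{Log-concavity in higher dimensions}\label{sec-n}
\subsection{A strong maximum principle}
In this section $M=\HH^n$ and $n\ge3$. Formula \eqref{eq-LH} and the Ricci identity give
\begin{gather}
(\mathcal LH)(X,X)=2|HX|^2-2|p\wedge X|^2-2nH(X,X)+2|X|^2\tr H,\qquad\mathcal Lp=-(n-1)p,\label{eq-hyp}\\
(\nabla_XH)(Y,Z)-(\nabla_YH)(X,Z)=\la X,p\ra\la Y,Z\ra-\la Y,p\ra\la X,Z\ra.\label{eq-hcod}
\end{gather}
Define the continuous function
\[z=\min\big\{H(a,a)+H(b,b)-2|p\wedge a\wedge b|\ :\ |a|^2+|b|^2=1\big\}.\]
Note that $z>0$ implies $H>0$, and that $H>wg$ implies $z>0$. Where $H>0$, the condition $z\ge0$ is the condition $\phi\le1$ of \cite{ZZ}.

\begin{lemma}\label{lem-smp}
Let $u$ solve \eqref{eq-u} on a bounded connected open subset of $\HH^n$, and let $u\to\infty$ at the boundary, which need not be smooth. If $z\ge0$ everywhere, then $z>0$ everywhere.
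\end{lemma}
\begin{proof}
We claim that, locally,
\begin{equation}\label{eq-visc}
\Delta z\le C(z+|\nabla z|)
\end{equation}
in the viscosity sense. Granting this, the strong maximum principle \cite{BD} gives $z>0$ or $z\equiv0$. Let $\rho$ be the distance to a fixed point. At a minimum of $u-\cosh\rho$ we have $H\ge\cosh\rho\,g$ and $w=\sinh\rho$, so $z>0$ there. This proves the lemma.

To prove \eqref{eq-visc}, let a smooth function $\chi$ touch $z$ from below at $y$, and put $G=H-\chi g$. Near $y$, for all vectors $X,Y$,
\begin{equation}\label{eq-F}
F(X,Y):=G(X,X)+G(Y,Y)-2|p\wedge X\wedge Y|\ge0.
\end{equation}
Equivalently, $G\ge0$ and
\begin{equation}\label{eq-prod}
G(X,X)\,G(Y,Y)\ge|p\wedge X\wedge Y|^2.
\end{equation}
At $y$ we have $F(a,b)=0$ for some $a,b$ with $|a|^2+|b|^2=1$. Since $F$ is invariant under rotations of the pair, we may take $a\perp b$. Put $m=2|p\wedge a\wedge b|$.

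We write $\approx$ for equality at $y$ up to an error $C(\chi+|\nabla\chi|)$, where $C$ depends only on $n$ and on local bounds for $p$ and $H$. Note that $\chi(y)\ge0$.

\emph{Case 1: $m>0$.} Let $\Pi=\operatorname{span}(p,a,b)$. Give it the volume form $\omega$ with $\omega(p,a,b)=m/2$, and the corresponding cross product. Extend both to $T_y\HH^n$ by orthogonal projection onto $\Pi$. Since $(a,b)$ minimizes $F$,
\begin{equation}\label{eq-null}
Ga=b\times p,\qquad Gb=p\times a,\qquad G(a,a)=G(b,b)=m/2.
\end{equation}

Take an orthonormal basis $E_1,\dots,E_n$ with $E_1,E_2,E_3\in\Pi$, and set
\[\xi_k=b\times E_k,\qquad\eta_k=-a\times E_k.\]
These vanish for $k\ge4$. Along $\exp_y(tE_k)$, transport $a,b,\xi_k,\eta_k$ in parallel, and put
\[f_k(t)=F(a+t\xi_k,b+t\eta_k),\qquad\Theta_k(t)=p\wedge(a+t\xi_k)\wedge(b+t\eta_k).\]
Then $f_k''(0)\ge0$. At $t=0$,
\[|\Theta_k|''=\omega(\Theta_k'')+\frac2m\big(|\Theta_k'|^2-\omega(\Theta_k')^2\big).\]
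The last bracket is nonnegative. For $k\ge4$ it is at least $|a|^2|b|^2H(E_k,E_k)^2\ge|a|^2|b|^2\sigma_k^2$, where $\sigma_k=G(E_k,E_k)$. Summing over $k$, we obtain
\begin{equation}\label{eq-sum}
0\le S_1+4S_2+2S_3-4S_4-\frac{4|a|^2|b|^2}m\sum_{k\ge4}\sigma_k^2,
\end{equation}
where
\begin{align*}
S_1&=(\Delta G)(a,a)+(\Delta G)(b,b)-2\omega(\Delta p,a,b),\\
S_2&=\textstyle\sum_k\big[(\nabla_{E_k}G)(a,\xi_k)+(\nabla_{E_k}G)(b,\eta_k)\big],\\
S_3&=\textstyle\sum_k\big[G(\xi_k,\xi_k)+G(\eta_k,\eta_k)\big],\\
S_4&=\textstyle\sum_k\big[\omega(HE_k,\xi_k,b)+\omega(HE_k,a,\eta_k)+\omega(p,\xi_k,\eta_k)\big].
\end{align*}

With $a,b$ parallel, the derivative of $F(a,b)$ in the direction $p$ vanishes. So $\Delta$ may be replaced by $\mathcal L$ in $S_1$. By \eqref{eq-null}, $|Ha|^2+|Hb|^2\approx|p\wedge a|^2+|p\wedge b|^2$. Hence \eqref{eq-hyp} gives
\[S_1\approx-\Delta\chi-2nm+2\tr G+(n-1)m.\]
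For a skew endomorphism $B$, \eqref{eq-hcod} gives $\sum_k(\nabla_{E_k}H)(BE_k,Z)=\la Bp,Z\ra$. Thus
\[S_2\approx\la b\times p,a\ra-\la a\times p,b\ra=m.\]
Next, $\sum_k\xi_k\otimes\xi_k=|b|^2I_\Pi-b\otimes b$ and $\sum_k\eta_k\otimes\eta_k=|a|^2I_\Pi-a\otimes a$, so
\[S_3=\tr_\Pi G-m.\]
Finally, for $k\le3$,
\[\xi_k\times b=|b|^2E_k-\la b,E_k\ra b,\qquad a\times\eta_k=|a|^2E_k-\la a,E_k\ra a,\qquad\xi_k\times\eta_k=\la a\times b,E_k\ra E_k,\]
and therefore
\[S_4\approx\tr_\Pi G-m+m/2.\]

Adding up, the right side of \eqref{eq-sum} is
\[\approx-\Delta\chi+\sum_{k\ge4}\Big(2\sigma_k-m-\frac{4|a|^2|b|^2}m\sigma_k^2\Big)=-\Delta\chi-\frac1m\sum_{k\ge4}\big(2|a|^2\sigma_k-m\big)\big(2|b|^2\sigma_k-m\big).\]
For $k\ge4$, \eqref{eq-prod} with $X=a$ and $Y=E_k$ gives
\[\frac m2\,\sigma_k\ge|p\wedge a|^2\ge\frac{m^2}{4|b|^2}.\]
So $2|b|^2\sigma_k\ge m$, and in the same way $2|a|^2\sigma_k\ge m$. Hence $\Delta\chi\le C(\chi+|\nabla\chi|)$. No error term was divided by $m$, so $C$ is independent of $m$.

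\emph{Case 2: $m=0$.} Now $G$ has a unit null vector $E_1$ at $y$. By \eqref{eq-prod}, $p\wedge E_1\wedge Y=0$ for all $Y$. Since $n\ge3$, this gives $p\wedge E_1=0$. Also $(\nabla G)(E_1,E_1)=0$. So by \eqref{eq-hyp},
\begin{equation}\label{eq-c2}
(\Delta G)(E_1,E_1)\approx2\tr G-\Delta\chi.
\end{equation}

Complete $E_1$ to an orthonormal eigenbasis of $G$, with eigenvalues $0\le\sigma_2\le\dots\le\sigma_n$. Put $\gamma_k=\frac12(\nabla^2_{E_k,E_k}G)(E_1,E_1)\ge0$. Let $j,k\ge2$ be distinct, and transport the basis in parallel along $\exp_y(tE_k)$. By \eqref{eq-prod},
\[G(E_1,E_1)\,G(E_j,E_j)\ge\la p,E_k\ra^2=\big(\sigma_k+\chi(y)\big)^2t^2+o(t^2).\]
Hence $\gamma_k\sigma_j\ge\sigma_k^2$. If $\sigma_2=0$, this forces $G=0$ at $y$. Otherwise
\[\sum_k\gamma_k\ge\frac{\sigma_2^2}{\sigma_3}+\frac{\sigma_3^2}{\sigma_2}+\sum_{k\ge4}\frac{\sigma_k^2}{\sigma_2}\ge\tr G.\]
In either case $(\Delta G)(E_1,E_1)\ge2\tr G$, and \eqref{eq-c2} gives $\Delta\chi\le C(\chi+|\nabla\chi|)$.
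\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
We show that $z>0$. By Lemma \ref{lem-klein}, $\kappa_1\kappa_2>1$ on $\partial\Omega_s$ for $s<1$. For small $s$, Theorem \ref{thm1}(ii) with $\lambda=1$ gives $H>wg$, and hence $z>0$, on $\Omega_s$. The set of $s\in(0,1)$ with $z>0$ on $\Omega_s$ is open by Lemma \ref{lem-bdry}(b) and closed by Lemma \ref{lem-smp}. Letting $s\to1$ gives $z\ge0$ on $\Omega$, and Lemma \ref{lem-smp} gives $z>0$.
\end{proof}

\subsection{Passing below horo-convexity}
\begin{proof}[Proof of Theorem \ref{thm3}(b)]
Suppose that the statement fails. Then there are $\lambda_j\in(\frac12,1)$ with $\lambda_j\to1$, and $\lambda_j$-convex domains $\Omega^j$ with $\mu_1(\Omega^j)\ge\mu_0$, on which $H$ is not everywhere positive definite. Place them in the Klein model so that they contain the origin. Let $c=(80n)^2$. Theorem \ref{thm1}(ii) with $\lambda=\frac12$ shows that $\mu_1(\Omega^j)<c$.

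\emph{Step 1: a degenerate point with bounded gradient.} Fix $j$, and choose $s_0<1$ with $\mu_1(\Omega^j_{s_0})=c$. For $s\in[s_0,1]$ consider the inequality
\begin{equation}\label{eq-cut}
H>\tfrac12\max\big\{\sqrt{c+w^2}-\sqrt{2c},\,0\big\}\,g\quad\text{on }\Omega^j_s.
\end{equation}
It holds at $s=s_0$ by Theorem \ref{thm1}(ii), and it fails at $s=1$. By Lemma \ref{lem-bdry}(a) it holds near the boundary, uniformly in $s$. So at the first $s$ where it fails, the weak inequality holds everywhere and degenerates at an interior point $y_j$.

If $w^2>c$ at $y_j$, then $2\Delta u\ge c+w^2$ there. Lemma \ref{lem-int}, with $\lambda=\frac12$ and $A_0=\frac12\sqrt{2c}$, excludes this. So $w^2\le c$ at $y_j$, and the right side of \eqref{eq-cut} vanishes there.

Replace $\Omega^j$ by this $\Omega^j_s$, which is still $\lambda_j$-convex, and normalize $\max v_j=1$. We now have
\begin{equation}\label{eq-seq}
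\mu_0\le\mu_1(\Omega^j)\le c,\qquad\nabla^2u_j\ge0,\qquad\det\nabla^2u_j(y_j)=0,\qquad|\nabla u_j(y_j)|^2\le c.
\end{equation}

\emph{Step 2: compactness.} By Lemma \ref{lem-klein}, the dilate $\lambda_j\Omega^j\subset\Omega^j$ is horo-convex. Its first eigenvalue is at least $\mu_0$, and $\mu_1(B_R)\to(n-1)^2/4$ as $R\to\infty$. So its inradius is bounded independently of $j$. By Borisenko--Miquel \cite{BM}, the circumradius of a horo-convex domain exceeds its inradius by at most $\log2$. Thus the dilates lie in a fixed compact subset of the Klein ball. Since $\lambda_j\to1$, the same is true of the $\Omega^j$.

The domains $\Omega^j$ are convex in the chart, and $\Delta v_j\ge-c$. The exterior ball barrier therefore gives
\begin{equation}\label{eq-lip}
v_j\le C\operatorname{dist}(\cdot,\partial\Omega^j),
\end{equation}
with $C$ independent of $j$. In particular the inradii are bounded below. Along a subsequence, $\Omega^j$ converges in the Hausdorff distance to a bounded convex open set $\Omega^\infty$. By \eqref{eq-lip} and interior estimates, $v_j$ converges in $C^\infty_{\rm loc}(\Omega^\infty)$ to a positive eigenfunction $v_\infty$ that has maximum $1$ and vanishes at the boundary. So $v_\infty$ is the first eigenfunction of $\Omega^\infty$. Put $u_\infty=-\log v_\infty$.

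Since $u_j$ is convex with minimum $0$, \eqref{eq-seq} gives $u_j(y_j)\le\sqrt c\,\diam\Omega^j$. By \eqref{eq-lip}, the points $y_j$ stay away from the boundary. Hence $\nabla^2u_\infty$ is singular at some point of $\Omega^\infty$.

\emph{Step 3: contradiction.} The horo-convex domains $\lambda_j\Omega^j$ also converge to $\Omega^\infty$. By the argument of Step 2, their normalized first eigenfunctions converge to $v_\infty$ in $C^\infty_{\rm loc}$. Each of them satisfies $z>0$, by the proof of part (a). So $z\ge0$ for $u_\infty$, and Lemma \ref{lem-smp} gives $z>0$. Thus $\nabla^2u_\infty>0$ on $\Omega^\infty$, which contradicts Step 2.
\end{proof}

\end{document}
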